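\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\co}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ff}{\mathfrak f}
\newcommand{\LL}{\mathcal L}
\newcommand{\CS}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\reg}{\mathcal R}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\tors}{\mathrm{tor}}
\newcommand{\coker}{\mathrm{coker}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
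\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The anticyclotomic theorem of Agboola and Howard]
{A short proof of the anticyclotomic theorem\\ of Agboola and Howard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_{/\Q}$ be a CM elliptic curve with root number $-1$, and let
$p>3$ be an ordinary prime. Agboola and Howard proved that the dual
Selmer group of $E$ over the anticyclotomic $\Z_p$-extension has rank
one. They also proved that the characteristic ideal of its torsion
submodule, multiplied by a regulator, is generated up to a power of $p$
by the cyclotomic derivative of Katz's $p$-adic $L$-function. We give a
short proof, which also removes the power of $p$. The rank is read off
from the two-variable main conjectures at the two primes above $p$, and
the formula is obtained by differentiating a determinant.
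\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction and statement of results}

Fix an elliptic curve $E_{/\Q}$ whose geometric endomorphism ring is the
ring of integers $\co_K$ of an imaginary quadratic field $K$, and a prime
$p>3$ of good ordinary reduction, so that $p\co_K=\p\p^*$. The
$\Z_p^2$-extension $K_\infty$ of $K$ is the compositum of the cyclotomic
$\Z_p$-extension $C_\infty$ and the anticyclotomic one $D_\infty$. For
$F/K$ abelian put $\Lambda(F)=\Z_p[[\Gal(F/K)]]$ and
$\Lambda(F)_{R_0}=R_0[[\Gal(F/K)]]$, where $R_0$ is the completed ring of
integers of $\Q_p^{\mathrm{unr}}$. We abbreviate $\Lambda(D_\infty)$ to
$\Lambda$. A topological generator $\gamma$ of
$\Gal(K_\infty/D_\infty)\cong\Gal(C_\infty/K)$ gives an identification
$$
\Lambda(K_\infty)=\Lambda[[t]],\qquad t=\gamma-1.
$$
Katz's two-variable $p$-adic $L$-function of $E$, recalled in
\S\ref{L functions}, then has an expansion
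$$
\LL=\LL_0+\LL_1t+\LL_2t^2+\cdots,\qquad \LL_i\in\Lambda_{R_0}.
$$

Let $X^*(D_\infty)$ be the Pontryagin dual of the $\p^*$-power Selmer
group of $E$ over $D_\infty$. When $E$ has root number $-1$ the term
$\LL_0$ is zero, and Greenberg \cite{greenberg} showed that
$X^*(D_\infty)$ has positive rank. We shall prove the following.

\begin{Theorem}\label{main}
Assume that $L(E/\Q,s)$ has sign $-1$. Then $X^*(D_\infty)$ has rank one
over $\Lambda$. The characteristic ideal $\mathcal X$ of its torsion
submodule and the regulator $\reg$ of the $\Lambda$-adic height pairing
(Definition \ref{regulator}) satisfy
$$
\mathcal X\cdot\reg=(\LL_1)
$$
in $\Lambda_{R_0}$, and hence also in $\Lambda_{R_0}\otimes_{\Z_p}\Q_p$.
\end{Theorem}

With $p$ inverted, this is Theorem A of Agboola and Howard \cite{AH},
which Arnold \cite{arnold} extended to CM forms of higher weight. Rubin
showed in the appendix to \cite{AH} that $\LL_1\neq0$, and Burungale
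\cite{burungale} computed the $\mu$-invariant of $\LL_1$. None of these
results is used here, and we take only definitions from \cite{AH}.

Our proof has the same two deep ingredients as that of \cite{AH}: Rubin's
two-variable main conjecture, and Greenberg's nonvanishing theorem.
Agboola and Howard go on to descend the Coleman map to $D_\infty$ and to
run a second Euler system argument there. They then compare the strict and
relaxed Selmer groups by means of a structure theorem of Mazur and Rubin,
cancel a descent defect from the two sides of the main conjecture, and
apply Rubin's formula \cite{rubin94} for the height of an elliptic unit.
All of these steps can be omitted. Elliptic units appear nowhere below,
except inside the proof of the main conjecture which we quote.

Here is the argument. For each prime $\q$ above $p$, the cohomology of the
$\p$-adic Tate module over $K_\infty$, trivialized at $\q$, is computed by
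a square matrix $A^\q$ over $\Lambda[[t]]$. By Rubin's theorem $\det A^\q$
is a Katz $L$-function. By Greenberg's theorem $A^{\p^*}$ is singular at
$t=0$ while $A^\p$ is not, and this forces the rank to be one. Write
$A^{\p^*}=A_0+A_1t+\cdots$. Up to a finite module, $X^*(D_\infty)$ is the
cokernel of $A_0$. The two compact Selmer groups are the right and left
kernels of $A_0$, and the height pairing between them is
$(\bfa,\bfb)\mapsto\bfb A_1\bfa$. Theorem \ref{main} is thus the formula
for the derivative of a determinant at a matrix of corank one.

The ideas combined here have precedents. A formula of this shape for
algebraic $p$-adic $L$-functions, in the setting of Heegner points, is due
to Perrin-Riou \cite{PR87}. The complexes we use are the simplest of
Nekov\'a\v r's Selmer complexes. He defined heights by Bockstein maps,
compared them with the classical heights, and derived general leading term
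formulae \cite[\S\S11.3, 11.6, 11.7]{nekovar}; see also Sano \cite{sano}.
That theory does not by itself determine the rank, and we do not appeal to
it, since in the CM case the comparison of heights takes a few lines. The
idea of encoding Selmer groups and heights in one matrix is found in Mazur
and Rubin \cite{MR}. Selmer groups with the conditions at $\p$ and $\p^*$
interchanged are a familiar tool (see for instance \cite{castella}), and
it was Agboola and Howard who brought the second Katz function to bear on
this problem, to show that their Euler system is nonzero.

Section 1 constructs the matrices $A^\q$, using only general facts of
Galois cohomology. Section 2 identifies their determinants and computes
the rank. Section 3 treats the height pairing and completes the proof.

\subsection{Notation and conventions}
The grossencharacter of $E$ is $\psi$, and its conductor is $\ff$. The
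letter $\q$ stands for either prime of $K$ above $p$, and $\q^*$ for the
other. Let $W_\q=E[\q^\infty]$, let $T_\q$ be its Tate module, and let
$\psi_\q:G_K\to\Z_p^\times$ give the Galois action on $T_\q$. The Weil
pairing identifies $T_{\p^*}$ with $\Hom(T_\p,\Z_p(1))$. Let $S$ be the
set of primes of $K$ dividing $p\ff$, and $K_S$ the maximal extension of
$K$ unramified outside $S$. For $\Sigma\subset S$, the notation
$v|\Sigma$ means that $v$ lies above a member of $\Sigma$. We write $\q$
and $S-\q$ for the sets $\{\q\}$ and $S\smallsetminus\{\q\}$.

The layers of degree $p^n$ in $C_\infty$ and $D_\infty$ are $C_n$ and
$D_n$, and $\Delta_n=\Gal(D_n/K)$. Define $\lambda:G_K\to\Z_p$ by
$g|_{C_\infty}=\gamma^{\lambda(g)}$. Inverse limits of cohomology groups
are taken under corestriction, and direct limits under restriction. Galois
groups act on a Pontryagin dual $M^\vee$ by $(gf)(m)=f(g^{-1}m)$, and
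$M^\iota$ denotes $M$ with the action of $g$ replaced by that of $g^{-1}$.


\section{Some Galois cohomology}

In this section $F$ always denotes a field between $K$ and $K_\infty$.

\subsection{Selmer modules}

For $F/K$ finite, the Selmer groups defined by Kummer theory have the
following standard description \cite[\S6.5]{rubin}. The group
$\Sel(F,T_\q)$ consists of the classes in $H^1(K_S/F,T_\q)$ which are
torsion at every $v|S-\q$. The group $\Sel(F,W_\q)$ consists of the
classes in $H^1(K_S/F,W_\q)$ which vanish at every $v|S-\q$ and lie in
the maximal divisible subgroup of $H^1(F_v,W_\q)$ at every $v|\q$. Put
$$
\CS(D_\infty,T_\q)=\varprojlim\Sel(D_n,T_\q),\qquad
X^*(D_\infty)=\big(\varinjlim\Sel(D_n,W_{\p^*})\big)^\vee .
$$
For arbitrary $F$, and for both choices of $\q$, we also put
$$
X^\q(F)=\{c\in H^1(K_S/F,W_{\p^*}) : \loc_v(c)=0
\text{ for all } v|S-\q\}^\vee .
$$

\begin{Lem}\label{local}
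\
\begin{enumerate}
\item If $v|\ff$ then $H^0(K_{\infty,v},W_\q)=0$.
\item The group $\bigoplus_{v|\q^*}H^0(D_{\infty,v},W_\q)$ is finite.
\item $\varprojlim_n\bigoplus_{v|S-\q}H^1(D_{n,v},T_\q)_\tors=0$.
\item $X^*(D_\infty)=X^{\p^*}(D_\infty)$.
\end{enumerate}
\end{Lem}
\begin{proof}
At a prime dividing $\ff$, inertia acts on $T_\q$ through a nontrivial
subgroup of $\co_K^\times$ \cite[Theorems 1 and 6]{ST}. This subgroup has
order prime to $p$, and $K_\infty/K$ is unramified at the prime, so (1)
holds.

Some prime above $p$ ramifies in $D_\infty$, and therefore both do, since
$D_\infty/\Q$ is Galois. So $D_\infty$ has finitely many primes
$v|\q^*$, and each has finite residue field. As $W_\q$ injects into the
reduction of $E$ at such a prime, (2) follows.

The torsion subgroup of $H^1(D_{n,v},T_\q)$ is $H^0(D_{n,v},W_\q)$. By
(1) and (2), for large $n$ the terms of the inverse system in (3) are all
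the same finite group, and the transition maps are multiplication by $p$.
This proves (3).

Finally, for $v|\p^*$ the quotient of $H^1(D_{n,v},W_{\p^*})$ by its
maximal divisible subgroup is dual to $H^1(D_{n,v},T_\p)_\tors$. By (3)
these quotients vanish in the direct limit, which gives (4).
\end{proof}

\subsection{Global duality}

Let $F/K$ be finite, $\Sigma\subset S$, and $M$ a topological
$\Gal(K_S/F)$-module. Using continuous inhomogeneous cochains, form the
complex
$$
C^i_\Sigma(F,M)=C^i(K_S/F,M)\oplus\bigoplus_{v|\Sigma}C^{i-1}(F_v,M),
\qquad d(x,x_v)=(dx,\ \loc_v x-dx_v).
$$
A cocycle is thus a global cocycle $x$ together with a local primitive
$x_v$ for each $v|\Sigma$. We omit $\loc_v$ from cochain formulae from now
on. The cohomology groups lie in a long exact sequence
\begin{equation}\label{les}
\bigoplus_{v|\Sigma}H^{i-1}(F_v,M)\to H^i_\Sigma(F,M)\to
H^i(K_S/F,M)\to\bigoplus_{v|\Sigma}H^i(F_v,M).
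\end{equation}
They have the usual conjugation, restriction and corestriction maps, and
they satisfy Shapiro's lemma \cite[Chapter 8]{nekovar}. For arbitrary $F$
we therefore have
$$
\HH^i_\q(F)\stackrel{\mathrm{def}}{=}\varprojlim H^i_\q(F',T_\p)
=H^i_\q\big(K,T_\p\otimes\Lambda(F)\big).
$$
Here $F'$ runs over the finite extensions of $K$ in $F$, and $g\in G_K$
acts on $\Lambda(F)$ as multiplication by the image of $g^{-1}$.

\begin{Thm}(Poitou--Tate)\label{duality}
Let $F/K$ be finite, let $M$ be a finite $\Gal(K_S/K)$-module killed by
$p^k$, and put $M'=\Hom(M,\mu_{p^k})$. For every partition
$S=\Sigma\sqcup\Sigma'$ and every $i$, cup product gives a perfect pairing
$$
\langle\ ,\ \rangle_F:H^i_\Sigma(F,M)\times H^{3-i}_{\Sigma'}(F,M')
\longrightarrow\Z/p^k\Z .
$$
It is $\Gal(F/K)$-invariant, and restriction is adjoint to corestriction.
\end{Thm}

This form of global duality is \cite[Theorem 6.3.4]{nekovar}, with each
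local condition taken to be everything or nothing. For $i=2$ the pairing
is given, up to a sign which we hereby fix, by Tate's formula. Given
cocycles $(x,x_v)$ and $(b,b_v)$, choose $z\in C^2(K_S/F,\mu_{p^k})$ with
$dz=-b\cup x$, as one may because $H^3(K_S/F,\mu_{p^k})=0$. Then
\begin{equation}\label{tate}
\langle x,b\rangle_F=\sum_{v|\Sigma}\inv_v(z-b\cup x_v)
+\sum_{v|\Sigma'}\inv_v(z+b_v\cup x).
\end{equation}
Passing to the limit over $k$, the same formula defines a $\Z_p$-valued
pairing for $M=T_\p$ and $M'=T_{\p^*}$.

\begin{Prop}\label{comparison}
We have
$$
\CS(D_\infty,T_\p)=\HH^1_{\p^*}(D_\infty),\qquad
\CS(D_\infty,T_{\p^*})=\varprojlim H^1_{S-\p^*}(D_n,T_{\p^*}).
$$
There are injections with pseudo-null cokernel
$$
X^\q(K_\infty)\longrightarrow\HH^2_\q(K_\infty),\qquad
X^*(D_\infty)\longrightarrow\HH^2_{\p^*}(D_\infty)
$$
of $\Lambda(K_\infty)$-modules and of $\Lambda$-modules, respectively.
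\end{Prop}
\begin{proof}
Since $H^0(D_{n,v},T_\q)=0$, the sequence \eqref{les} identifies
$H^1_\Sigma(D_n,T_\q)$ with the group of global classes which vanish above
$\Sigma$. The Selmer groups only require these localizations to be torsion
(which is automatic above $\ff$). By Lemma \ref{local}(3) the difference
disappears in the limit, and this proves the first claim.

For $F=K_\infty$ or $D_\infty$, Theorem \ref{duality} shows that
$\HH^2_\q(F)$ is dual to $\varinjlim H^1_{S-\q}(F',W_{\p^*})$. Dualizing
\eqref{les} and using Lemma \ref{local}(1), we obtain an exact sequence
$$
0\longrightarrow X^\q(F)\longrightarrow\HH^2_\q(F)\longrightarrow
\bigoplus_{v|\q^*}H^0(F_v,W_{\p^*})^\vee .
$$
There are finitely many primes of $K_\infty$ above $p$
\cite[II.1.9]{deShalit}. So the last term is finitely generated over
$\Z_p$, and hence pseudo-null when $F=K_\infty$. When $F=D_\infty$ and
$\q=\p^*$, apply parts (2) and (4) of Lemma \ref{local}.
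\end{proof}

\subsection{A square matrix}\label{matrix section}

We use the following general fact \cite[Proposition 1.6.5]{FK}. Let $G$ be
$\Gal(K_S/K)$ or $G_{K_v}$, let $B_0$ be a complete noetherian local ring
with finite residue field of characteristic $p$, and let $M$ be a finite
free $B_0$-module with continuous linear $G$-action. Then $C^\bullet(G,M)$
is a perfect complex, and $C^\bullet(G,M)\otimes^{\mathbf L}B\to
C^\bullet(G,M\otimes B)$ is a quasi-isomorphism for every quotient ring
$B$ of $B_0$.

\begin{Prop}\label{matrix}
There is a square matrix $A^\q$ over $\Lambda(K_\infty)$, of size $r$ say,
such that for every quotient ring $B$ of $\Lambda(K_\infty)$ the complex
$C^\bullet_\q(K,T_\p\otimes B)$ is quasi-isomorphic to
$$
B^r\xrightarrow{\ A^\q\ }B^r\qquad\text{(in degrees $1$ and $2$).}
$$
The quasi-isomorphisms commute with $\Lambda(K_\infty)$-linear maps
between such rings $B$.
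\end{Prop}
\begin{proof}
By the fact just recalled, $C^\bullet_\q(K,T_\p\otimes\Lambda(K_\infty))$
receives a quasi-isomorphism from a bounded complex $P$ of finite free
modules, and this induces quasi-isomorphisms
$P\otimes B\to C^\bullet_\q(K,T_\p\otimes B)$. Since $\Lambda(K_\infty)$
is local, we may choose $P$ so that its differentials vanish modulo the
maximal ideal. Taking $B=\Z/p\Z$ then shows that the rank of $P^i$ is
$\dim H^i_\q(K,E[\p])$.

If $\Sigma$ is nonempty then $H^i_\Sigma=0$ for $i\le0$, by \eqref{les}.
Applying this to both $\q$ and $S-\q$, and using Theorem \ref{duality}, we
find that $P^i=0$ for $i\neq1,2$. By Tate's formulae, the Euler
characteristic $\sum(-1)^i\dim H^i$ of $E[\p]$ is $-1$ both for
$\Gal(K_S/K)$ and for $G_{K_\q}$. Hence \eqref{les} shows that $P^1$ and
$P^2$ have the same rank.
\end{proof}

Expand $A^\q=A^\q_0+A^\q_1t+\cdots$, with matrices $A^\q_i$ over
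$\Lambda$. When $\q=\p^*$ we drop the superscript. Propositions
\ref{comparison} and \ref{matrix} give
\begin{equation}\label{columns}
\CS(D_\infty,T_\p)=\{\text{columns }\bfa\in\Lambda^r: A_0\bfa=0\},
\qquad \HH^2_{\p^*}(D_\infty)=\coker(A_0).
\end{equation}
For $\mathbf x=(x_n)\in\HH^2_{\p^*}(D_\infty)$ and
$\bfb=(b_n)\in\CS(D_\infty,T_{\p^*})$, put
$$
\langle\mathbf x,\bfb\rangle_\infty=\varprojlim\sum_{\sigma\in\Delta_n}
\langle\sigma x_n,b_n\rangle_{D_n}\,\sigma^{-1}\in\Lambda .
$$

\begin{Cor}\label{rows}
The pairing $\langle\ ,\ \rangle_\infty$ induces an isomorphism
$$
\CS(D_\infty,T_{\p^*})^\iota\cong\Hom_\Lambda(\coker(A_0),\Lambda)
=\{\text{\upshape rows }\bfb\in\Lambda^r:\bfb A_0=0\}.
$$
\end{Cor}
\begin{proof}
Let $B=(\Z/p^k\Z)[\Delta_n]$. By Shapiro's lemma and Proposition
\ref{matrix} we have $H^2_{\p^*}(D_n,T_\p/p^k)=\coker(A_0)\otimes_\Lambda
B$. Theorem \ref{duality} now gives
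$$
H^1_{S-\p^*}(D_n,T_{\p^*}/p^k)\cong
\Hom(\coker(A_0)\otimes_\Lambda B,\Z/p^k\Z)\cong
\Hom_\Lambda(\coker(A_0),B),
$$
where the second map sends $f$ to $x\mapsto\sum_\sigma f(\sigma
x)\sigma^{-1}$. By adjointness, corestriction on the left corresponds to
the projection of group rings on the right. Take the limit over $k$ and
$n$.
\end{proof}


\section{$L$-functions and the rank}

From here on, $L(E/\Q,s)$ is assumed to have sign $-1$. In this section we
quote the theorems of Katz, Greenberg and Rubin, and deduce the first
assertion of Theorem \ref{main}.

\subsection{The two $p$-adic $L$-functions}\label{L functions}

Choose an embedding $i_\p$ of $\overline\Q\subset\mathbf C$ into
$\mathbf C_p$ inducing $\p$, and let $i_{\p^*}(z)=i_\p(\bar z)$. A
grossencharacter $\epsilon$ determines a Galois character $\epsilon_\q$,
which sends the Frobenius of $\mathfrak a$ to
$i_\q(\epsilon(\mathfrak a))$. This agrees with the earlier notation
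$\psi_\q$, and $(\bar\psi)_\q=\psi_{\q^*}$. Infinity types are normalized
so that $\psi$ has type $(1,0)$.

Let $\mu_\q\in\Lambda(K(\ff p^\infty))_{R_0}$ be Katz's measure attached
to $\ff$ and $i_\q$, where $K(\ff p^\infty)$ is the union of the ray class
fields of conductor $\ff p^k$. We need only the following consequence of
its interpolation formula \cite[Theorem II.4.14]{deShalit}.

\begin{Thm}(Katz)\label{katz}
Let $\epsilon$ have conductor dividing $\ff$ and type $(k,j)$ with
$0\le-j<k$. Then $\int\epsilon_\q\,d\mu_\q$ vanishes if and only if
$$
\big(1-\epsilon(\q)/p\big)\,L_{\ff\q^*}(\epsilon^{-1},0)=0,
$$
where the subscript removes the Euler factors at primes dividing
$\ff\q^*$.
\end{Thm}

Define $\LL^\q=\LL^\q_0+\LL^\q_1t+\cdots\in\Lambda(K_\infty)_{R_0}$ to be
the image of $\mu_\q$ under the ring homomorphism induced by
$g\mapsto\psi_{\p^*}(g)\,g|_{K_\infty}$. The function $\LL$ of the
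introduction, and of \cite{AH}, is $\LL^{\p^*}$.

\begin{Thm}(Greenberg)\label{greenberg}
The central value $L(\psi^{2k+1},k+1)$ is zero for every $k\ge0$ with
$k\equiv0\pmod{p-1}$. It is nonzero for some $k\ge0$ with
$k\equiv-1\pmod{p-1}$.
\end{Thm}
\begin{proof}
See \cite{greenberg}, in particular Propositions 1 and 6. The root number
of $\psi^{2k+1}$ equals that of $\psi$ in the first residue class and is
its negative in the second. Greenberg proves that the central values do
not all vanish in a class where the root number is $+1$.
\end{proof}

\begin{Cor}\label{constant terms}
We have $\LL^{\p^*}_0=0$ and $\LL^\p_0\neq0$.
\end{Cor}
\begin{proof}
Apply Theorem \ref{katz} to $\epsilon=\psi^{k+1}\bar\psi^{-k}$ with
$k\ge0$. Since $|\epsilon(\mathfrak l)|=\mathrm N(\mathfrak l)^{1/2}$ at
every unramified prime $\mathfrak l$, none of the modifying factors is
zero. Moreover $\epsilon^{-1}=\bar\psi^{2k+1}\mathrm N^{-k-1}$. Hence
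$$
\int\psi_\q^{k+1}\psi_{\q^*}^{-k}\,d\mu_\q=0
\quad\Longleftrightarrow\quad L(\psi^{2k+1},k+1)=0 .
$$
The character $\kappa=(\psi_{\p^*}/\psi_\p)^{p-1}$ has infinite order,
takes values in $1+p\Z_p$, and is inverted by complex conjugation. It is
therefore a character of $\Gal(D_\infty/K)$. For $\q=\p^*$ and $k=m(p-1)$
the integral is $\kappa^m(\LL^{\p^*}_0)$. So $\LL^{\p^*}_0$ has infinitely
many zeros, and it vanishes by Weierstrass preparation. For $\q=\p$ and
$k=m(p-1)-1$ the integral is $\kappa^{-m}(\LL^\p_0)$, and this is nonzero
for some $m$.
\end{proof}

\subsection{Main conjectures}

Let $\KK=K(E[p^\infty])\subset K(\ff p^\infty)$. Then
$\Gal(\KK/K)=H\times\Gal(K_\infty/K)$, where $H$ has order $(p-1)^2$. Let
$\chi$ be the restriction of $\psi_{\p^*}$ to $H$; the prime-to-$p$ part
of its conductor is $\ff$. Let $Y_\q$ be the Galois group over $\KK$ of
the maximal abelian pro-$p$ extension of $\KK$ unramified outside $\q$.

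\begin{Thm}(Rubin)\label{rubin}
For either choice of $\q$, the eigenspace $Y_\q^\chi$ is a finitely
generated torsion $\Lambda(K_\infty)$-module. Over $R_0$ its
characteristic ideal is generated by the $\chi$-component of the image of
$\mu_\q$ in $\Lambda(\KK)_{R_0}$.
\end{Thm}

This is the two-variable main conjecture \cite[Theorem 4.1]{rubin91},
expressed in terms of Katz's measure by Yager's theorem \cite{yager},
\cite[\S III.1]{deShalit}. It is stated in this form in
\cite[Theorem 3.3.1]{BCG}.

\begin{Cor}\label{determinant}
For either choice of $\q$, the elements $\det A^\q$ and $\LL^\q$ differ by
a unit of $\Lambda(K_\infty)_{R_0}$.
\end{Cor}
\begin{proof}
The residue fields of $\KK$ have no extensions of degree $p$. So a
homomorphism $G_\KK\to W_{\p^*}$ is locally trivial at a prime exactly
when it is unramified there. Since $p\nmid|H|$, restriction from
$K_\infty$ to $\KK$ therefore gives
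$$
X^\q(K_\infty)\cong\Hom_H(Y_\q,W_{\p^*})^\vee
\cong Y_\q^\chi\otimes\Z_p(\psi_{\p^*}^{-1}).
$$
Twisting a module by $\psi_{\p^*}^{-1}$ transforms its characteristic
ideal by $g\mapsto\psi_{\p^*}(g)g$. Thus $X^\q(K_\infty)$ is torsion with
characteristic ideal $(\LL^\q)$. By Proposition \ref{comparison} the same
holds for $\HH^2_\q(K_\infty)=\coker(A^\q)$, whose characteristic ideal is
$(\det A^\q)$.
\end{proof}

\begin{Thm}\label{rank}
The matrix $A_0$ has corank one, and $X^*(D_\infty)$ has rank one.
\end{Thm}
\begin{proof}
Corollaries \ref{constant terms} and \ref{determinant} give $\det A_0=0$
and $\det A_0^\p\neq0$. The first of these says that $\ker A_0$ has rank
at least one. The second says that $\HH^1_\p(D_\infty)=0$, so by
\eqref{les} localization at $\p$ is injective:
$$
\ker A_0=\CS(D_\infty,T_\p)\subset H^1(K_S/K,T_\p\otimes\Lambda)
\hookrightarrow H^1(K_\p,T_\p\otimes\Lambda).
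$$
The module on the right has rank one. Indeed, the perfect complex
$C^\bullet(K_\p,T_\p\otimes\Lambda)$ has Euler characteristic $-1$, as in
\S\ref{matrix section}. Its $H^0$ is zero, and its $H^2$ is finite by
local duality and Lemma \ref{local}(2). Hence $A_0$ has corank one. The
last claim follows from \eqref{columns} and Proposition \ref{comparison}.
\end{proof}


\section{The $p$-adic height pairing}

Let
$$
h_n:\Sel(D_n,T_\p)\times\Sel(D_n,T_{\p^*})\longrightarrow\Q_p
$$
be the cyclotomic height pairing used in \cite{AH}, with its target
identified with $\Q_p$ by means of $\gamma$. It is canonical up to an
overall sign, and its definition is recalled in \S\ref{height section}.
For $\bfa=(a_n)\in\CS(D_\infty,T_\p)$ and
$\bfb=(b_n)\in\CS(D_\infty,T_{\p^*})$, the $\Lambda$-adic height is
$$
h_\infty(\bfa,\bfb)=\varprojlim\sum_{\sigma\in\Delta_n}
h_n(\sigma a_n,b_n)\,\sigma^{-1}.
$$

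\subsection{The linear term}

\begin{Thm}\label{height}
Regard $\bfa$ as a column and $\bfb$ as a row, by \eqref{columns} and
Corollary \ref{rows}. Then
$$
h_\infty(\bfa,\bfb)=\bfb A_1\bfa .
$$
In particular $h_\infty$ takes values in $\Lambda$.
\end{Thm}

We postpone the proof to \S\ref{height section}.

\begin{Def}\label{regulator}
The \emph{regulator} $\reg$ is the characteristic ideal of the cokernel of
$$
h_\infty:\CS(D_\infty,T_\p)\otimes_\Lambda\CS(D_\infty,T_{\p^*})^\iota
\longrightarrow\Lambda,
$$
understood to be zero if $h_\infty=0$. Its extension to
$\Lambda_{R_0}\otimes\Q_p$ is the regulator of \cite{AH}.
\end{Def}

\begin{Thm}\label{linear term}
We have $\mathcal X\cdot\reg=(\LL_1)$ in $\Lambda_{R_0}$.
\end{Thm}
\begin{proof}
Write $\det A=\delta t+\cdots$ with $\delta\in\Lambda$. As $\LL_0=0$,
Corollary \ref{determinant} gives $(\LL_1)=(\delta)$ in $\Lambda_{R_0}$.

The ring $\Lambda$ is factorial and $A_0$ has corank one. So the right and
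left kernels of $A_0$ are free of rank one, each generated by a vector
with coprime entries. If $\bfa$ and $\bfb$ are these generators, Theorem
\ref{height} gives $\reg=(\bfb A_1\bfa)$. By Proposition \ref{comparison},
$\mathcal X$ is the characteristic ideal of the torsion submodule of
$\coker(A_0)$. It remains to check the equality of principal ideals
$$
(\delta)=\mathcal X\cdot(\bfb A_1\bfa),
$$
and for this we may localize at a height one prime of $\Lambda$.

Over the resulting discrete valuation ring, change the bases of the source
and target so that
$$
A_0=\mathrm{diag}(0,d_2,\dots,d_r),\qquad d_i\neq0 .
$$
Then $\mathcal X=(d_2\cdots d_r)$. The vectors $\bfa$ and $\bfb$ are unit
multiples of the first coordinate vectors, so $\bfb A_1\bfa$ is a unit
times the upper left entry $e$ of $A_1$. The first row of $A$ is divisible
by $t$. Dividing it by $t$ and then setting $t=0$ leaves a triangular
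matrix with diagonal $e,d_2,\dots,d_r$. Hence
$(\delta)=(e\,d_2\cdots d_r)$, as required.
\end{proof}

Theorems \ref{rank} and \ref{linear term} together make up Theorem
\ref{main}.

\subsection{Computation of the height}\label{height section}

We first recall Perrin-Riou's definition of $h_n$ \cite{PR92}, in the form
given in \cite{rubin94} and \cite[\S3.2]{AH}. Put $F=D_n$ and
$L_k=D_nC_k$, and extend each finite place $v$ of $F$ to $D_nC_\infty$.
Let $a\in\Sel(F,T_\p)$ and $b\in\Sel(F,T_{\p^*})$; we use the same letters
for representing cocycles. The cocycle $b$ defines an extension
$M_b=\Z_p(1)\oplus T_\p$ of $T_\p$ by $\Z_p(1)$, with Galois action
\begin{equation}\label{extension}
g(\zeta,m)=\big(g\zeta+b(g)(gm),\ gm\big).
\end{equation}
After replacing $a$ and $b$ by nonzero multiples, one can choose
\begin{itemize}
\item a class $\tilde a\in H^1(F,M_b)$ lifting $a$;
\item for each $v$ and $k$, a class $\tilde a_{k,v}\in H^1(L_{k,v},M_b)$
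whose image in $H^1(L_{k,v},T_\p)$ corestricts to $\loc_v(a)$, and is
torsion if $v|\p^*$.
\end{itemize}
The difference $\loc_v(\tilde a)-\cor(\tilde a_{k,v})$ is the image of a
class $w_{k,v}\in H^1(F_v,\Z_p(1))$. One sets
\begin{equation}\label{height definition}
h_n(a,b)=\lim_{k\to\infty}\sum_v\inv_v(w_{k,v}\cup\lambda),
\end{equation}
which does not depend on the choices, and extends to all $a$ and $b$ by
bilinearity.

Now let $g\in G_F$ act on $T_\p\otimes\Z_p[t]/(t^2)$ as
$(1-\lambda(g)t)g$, and let
$$
\beta_n:H^1_{\p^*}(F,T_\p)\longrightarrow H^2_{\p^*}(F,T_\p)
$$
be the connecting homomorphism of the sequence
$$
0\longrightarrow T_\p\xrightarrow{\ t\ }T_\p\otimes\Z_p[t]/(t^2)
\longrightarrow T_\p\longrightarrow0 .
$$

\begin{Lem}\label{bockstein}
The map $\beta_n$ sends the class of a cocycle $(a,a_v)$ to the class of
$(a\cup\lambda,\ a_v\cup\lambda)$.
\end{Lem}
\begin{proof}
Lift $(a,a_v)$ to $(a',a_v)$, where $a'(g)=(1-\lambda(g)t)a(g)$. For the
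twisted action, and modulo $t^2$, we compute
\begin{align*}
(da')(g,h)&=(1-\lambda(gh)t)\big(ga(h)-a(gh)\big)+(1-\lambda(g)t)a(g)
=t\,a(g)\lambda(h),\\
(a'-da_v)(g)&=(1-\lambda(g)t)\big(a(g)-ga_v\big)+a_v=t\,a_v\lambda(g).
\qedhere
\end{align*}
\end{proof}

The next result is the case of Nekov\'a\v r's comparison theorem that we
need. It has a quick direct proof because, at every prime above $S$, one of
the two classes is locally trivial.

\begin{Prop}\label{finite level}
If $a\in H^1_{\p^*}(F,T_\p)$ and $b\in H^1_{S-\p^*}(F,T_{\p^*})$, then
$$
h_n(a,b)=\langle\beta_n(a),b\rangle_F .
$$
\end{Prop}
\begin{proof}
Both sides are bilinear with values in $\Q_p$, so we are free to replace
$a$ and $b$ by nonzero multiples. Represent them by cocycles $(a,a_v)$ and
$(b,b_v)$. The class of $b\cup a$ in $H^2(K_S/F,\Z_p(1))$ vanishes at all
$v|S$. The classes with this property form a finite group, namely the
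$p$-part of the $S$-class group of $F$. We may therefore assume that
$b\cup a=-dy$ for some $y\in C^1(K_S/F,\Z_p(1))$. By \eqref{extension},
this says that $(y,a)$ is an $M_b$-valued cocycle. Let $\tilde a$ be its
class. We now make the local choices in such a way that $w_{k,v}=w_v$ is
independent of $k$.

Suppose that $v$ is not above $S$. Then $\loc_v(\tilde a)$ is unramified.
Corestriction from the unramified extension $L_{k,v}$ is surjective on
unramified classes, because $\widehat\Z$ has cohomological dimension one.
So we can arrange that $\cor(\tilde a_{k,v})=\loc_v(\tilde a)$, and then
$w_v=0$.

Suppose that $v|\p^*$. Then $\loc_v(a)$ is the zero class, and we take
$\tilde a_{k,v}=0$. Subtracting from $(y,a)$ the coboundary
$d(0,a_v)=(b\cup a_v,a)$ gives
$$
w_v=y-b\cup a_v .
$$

Suppose that $v|S-\p^*$. Since $db_v=b$, the map $s_v(m)=(-b_v(m),m)$ is a
$G_{F_v}$-equivariant section of $M_b\to T_\p$. Take for $\tilde a_{k,v}$
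the image under $s_v$ of a class which corestricts to $\loc_v(a)$. Then
$\cor(\tilde a_{k,v})$ is represented by $s_v(a)=(-b_v\cup a,a)$, and so
$$
w_v=y+b_v\cup a .
$$

With these choices \eqref{height definition} becomes
$$
h_n(a,b)=\sum_{v|\p^*}\inv_v\big((y-b\cup a_v)\cup\lambda\big)
+\sum_{v|S-\p^*}\inv_v\big((y+b_v\cup a)\cup\lambda\big).
$$
This is formula \eqref{tate} for $(x,x_v)=(a\cup\lambda,a_v\cup\lambda)$
and the cochain $z=y\cup\lambda$, which does satisfy $dz=-b\cup x$. By
Lemma \ref{bockstein} it equals $\langle\beta_n(a),b\rangle_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{height}]
By Shapiro's lemma, the limit of the maps $\beta_n$ is the connecting
homomorphism $\beta:\HH^1_{\p^*}(D_\infty)\to\HH^2_{\p^*}(D_\infty)$
obtained by tensoring $T_\p$ with
$$
0\longrightarrow\Lambda\xrightarrow{\ t\ }\Lambda(K_\infty)/(t^2)
\longrightarrow\Lambda\longrightarrow0 .
$$
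Proposition \ref{matrix} allows us to compute $\beta$ with the matrix $A$.
Since $A\bfa\equiv tA_1\bfa\pmod{t^2}$, the element $\beta(\bfa)$ is the
class of $A_1\bfa$ in $\coker(A_0)$. By Proposition \ref{comparison}, all
the classes $\sigma a_n$ and $b_n$ satisfy the hypothesis of Proposition
\ref{finite level}. Therefore
\[
h_\infty(\bfa,\bfb)=\langle\beta(\bfa),\bfb\rangle_\infty=\bfb A_1\bfa .
\qedhere
\]
\end{proof}


\end{document}
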